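\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Cone}{Cone}

\title{Embedding simply connected \\ 2-complexes in 3-space\\
\Large A short proof of the Kuratowski-type characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carmesin's excluded minor characterisation of the simply connected
locally 3-connected 2-dimensional simplicial complexes that embed in 3-space. We show that such
a complex embeds unless contracting a single face creates a non-planar link graph. It follows
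that one excluded minor suffices.
\end{abstract}

\section{Introduction}

By Kuratowski's theorem, $K_5$ and $K_{3,3}$ are the only obstructions to drawing a graph in the
plane. Lov\'asz \cite{Lov} and Wagner \cite{Wag} asked for a minor relation in higher dimensions,
and Pardon asked which contractible 2-dimensional complexes embed in 3-space (see \cite{C1}). In
response, Carmesin introduced \emph{space minors} of 2-complexes and a finite list $\Zcal$ of
obstructions; both are recalled in Section~\ref{sec:space}.

The \emph{link graph} $L(v)$ at a vertex $v$ of a simplicial complex has the edges at $v$ as its
vertices and the faces at $v$ as its edges. The complex is \emph{locally 3-connected} if every
link graph is 3-connected.\footnote{A 3-connected graph has at least four vertices. Admitting
$K_2$ and $K_3$ as link graphs would add only two connected complexes, the triangle and the
boundary of the tetrahedron. Both embed, and our proof that embeddable complexes have no space
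minor in $\Zcal$ uses no connectivity assumption.}

\begin{thm}[Carmesin \cite{C1}]\label{main}
A simply connected locally 3-connected 2-dimensional simplicial complex embeds in 3-space if and
only if none of its space minors is in $\Zcal$.
\end{thm}

The purpose of this paper is to give a short proof of Theorem~\ref{main}. The idea is to look at
link graphs of faces rather than of vertices. The \emph{face link} $L(f)$ of a face $f$ is the
link graph at the vertex that we get by shrinking $f$ to a point. Explicitly, its vertices are the
edges with exactly one endvertex in $f$. Every face $g\neq f$ that meets $f$ contains exactly two
such edges, and $g$ is an edge of $L(f)$ joining them.

\begin{thm}\label{facelinks}
A simply connected locally 3-connected 2-dimensional simplicial complex embeds in 3-space if and
only if all its face links are planar.
\end{thm}

\begin{eg}
Suppose that the link graphs at the three vertices of $f$ are copies of $K_4$. Then $L(f)$
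consists of three rungs joined up to a closed ladder. Without a twist this ladder is the prism,
which is planar. With a twist it is $K_{3,3}$.
\end{eg}

Applying Kuratowski's theorem to a non-planar face link leads directly to a member of $\Zcal$, and
this proves Theorem~\ref{main}. With a little more care we always arrive at the same member $W$.
This 2-complex has two vertices, joined by six edges $e_1,\dots,e_6$. It has five faces
$e_ie_{i+1}$ of size two, and for each $ij\in\{14,16,25,36\}$ a face of size three formed by
$e_i$, $e_j$ and a loop of its own. The four loops are attached at the same vertex.

\begin{thm}\label{single}
A simply connected locally 3-connected 2-dimensional simplicial complex embeds in 3-space if and
only if it does not have $W$ as a space minor.
\end{thm}

{\bf Earlier work.}
The proof in \cite{C1} contracts a chordless cycle to a loop, classifies the minimal `marked
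graphs' that can occur at this loop, and translates the classification into space minors in
several rounds. Its topological part is the separate paper \cite{C2}. The simplest earlier proof
that we know of is in Carmesin's revision \cite{C3}. There simple connectedness is used to locate
an obstruction at a vertex, at an edge or at a face. These three cases lead to two cones, five
`combined cones' and two `M\"obius obstructions', nine excluded minors in all. (That paper also
proves a version without contractions, which we do not treat.) Our proof has a single case. It
needs no marked graphs, combined cones or M\"obius obstructions.

Several ingredients are Carmesin's. Comparing drawings of adjacent link graphs by Whitney's
theorem and a parity count comes from \cite{C1}, and checking the parity only on faces comes from
\cite{C3}. Shrinking a face to a point is used in \cite{C1} for one example, the octahedron
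obstruction. Section~\ref{sec:rot} reproves a result of \cite{C2} by the classical method of
thickening a complex \cite{Neu,Sko,RBS}, and Lemmas~\ref{closed} and~\ref{cones} have counterparts
in \cite{C1}. The new step is Lemma~\ref{key}: one drawing of a face link settles the planarity
at the vertices of the face, the compatibility along its edges and the parity around it, all at
once.

\vspace{.3cm}

We prove everything that we need, apart from basic algebraic and piecewise linear topology and the
following four theorems, on which the earlier proofs rely too. A \emph{drawing} of a graph is an
embedding in the oriented 2-sphere. The \emph{rotator} at a vertex is the cyclic order of the
half-edges around it.
\begin{itemize}
\item Every non-planar graph contains a subdivision of $K_5$ or $K_{3,3}$
(Kuratowski \cite{Kur}).
\item Two drawings of a 3-connected graph have the same rotator at every vertex or reverse rotators
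at every vertex (Whitney \cite{Whi}; see \cite[Section 4.3]{Die}).
\item A 2-dimensional simplicial complex that embeds in 3-space has a piecewise linear embedding
there (Bing \cite{Bin}, Papakyriakopoulos \cite{Pap}).
\item Every closed simply connected 3-manifold is homeomorphic to $\Sbb^3$
(Perelman; see \cite{MT}).
\end{itemize}

{\bf The structure of the paper.}
Section~\ref{sec:rot} translates embeddings into planar rotation systems, and
Section~\ref{sec:constr} builds these from planar face links. In Section~\ref{sec:space} we prove
Theorems~\ref{main} and~\ref{facelinks}. Section~\ref{sec:single} adds Theorem~\ref{single}. In
Section~\ref{sec:concl} we derive the homological version of Theorem~\ref{main}, and we explain why
one degenerate case in the definition of face contraction in \cite{C1} has to be corrected.

\vspace{.3cm}

All complexes are finite, and each of their vertices and edges lies in a face. Simplicial complexes
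are 2-dimensional. A \emph{2-complex} is a graph, possibly with loops and parallel edges, together
with a family of closed walks, its \emph{faces}. The \emph{size} of a face is its length. In a
2-complex, $L(v)$ has a vertex for each end of an edge at $v$, and an edge for each passage of a
face through $v$. So the half-edges of $L(v)$ at an end of $e$ correspond to the traversals of $e$
by faces.

\section{Rotation systems}\label{sec:rot}

This section contains the topology needed for Theorem~\ref{main}.

Let $e$ be an edge of a 2-complex. Drawings of the link graphs at its endvertices give two cyclic
orders on the traversals of $e$, namely the rotators at the two ends of $e$. We call $e$
\emph{green} if they are reverse to each other. A \emph{planar rotation system} is a choice of a
drawing of every link graph that makes all edges green.\footnote{In \cite{C1} only the rotators are
recorded. This makes no difference to the existence of planar rotation systems.}

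\begin{lem}\label{emb_to_rot}
A simplicial complex $C$ that embeds in 3-space has a planar rotation system.
\end{lem}

\begin{proof}
Take a piecewise linear embedding. A regular neighbourhood of the 1-skeleton consists of a ball
around each vertex and a cylinder along each edge. The boundary of the ball at $v$, with the
orientation induced from 3-space, meets $C$ in a drawing of $L(v)$. The cylinder along $e$ meets
$C$ in the product of a star with an interval, and its two end discs receive opposite orientations
from the two balls. So $e$ is green.
\end{proof}

\begin{lem}\label{spheres}
If $M$ is a compact orientable 3-manifold with $H_1(M;\Fbb_p)=0$ for some prime $p$, then all
components of $\partial M$ are spheres.
\end{lem}

\begin{proof}
With coefficients in $\Fbb_p$, duality gives $H_2(M,\partial M)\cong H^1(M)=0$. The exact sequence
$H_2(M,\partial M)\to H_1(\partial M)\to H_1(M)$ shows that the closed orientable surface
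$\partial M$ has $H_1(\partial M)=0$.
\end{proof}

\begin{lem}\label{rot_to_emb}
A simply connected simplicial complex $C$ with a planar rotation system embeds in 3-space.
\end{lem}

\begin{proof}
Obtain $C'$ from $C$ by making a small hole in the middle of each face. In each face, cut along
three arcs from the hole to the midpoints of the edges. Then $C'$ falls into pieces, one for each
vertex $v$, and the piece at $v$ is a cone over $L(v)$. Embed this piece in an oriented ball $B_v$
as the cone over the given drawing of $L(v)$ in $\partial B_v$.

For an edge $e=uv$, the pieces at $u$ and $v$ intersect in a star $S_e$ with one arm for each face
at $e$. In both $L(u)$ and $L(v)$, this star is a small neighbourhood of the vertex $e$. Thicken
the stars to disjoint discs in the spheres $\partial B_v$, in such a way that the arms are radii
and the discs contain no other points of the link graphs. As $e$ is green, there is an
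orientation-reversing homeomorphism between the two discs for $e$ that is the identity on $S_e$.
Gluing the balls along these homeomorphisms gives a compact oriented 3-manifold $N$ containing
$C'$. The inclusion of $C'$ in $N$ is a homotopy equivalence, since the pieces, balls, stars and
discs are all contractible.

The boundaries of the holes are disjoint simple closed curves in $\partial N$. As $\partial N$ is
orientable, they have disjoint annular neighbourhoods. Attach a 2-handle along each annulus. The
cores of the handles fill the holes, so we obtain a compact orientable 3-manifold $M$ that contains
$C$ and is homotopy equivalent to it. By Lemma~\ref{spheres}, $\partial M$ consists of spheres.
Capping them off with balls gives a closed simply connected 3-manifold, which is $\Sbb^3$ by
Perelman's theorem. Finally, $C$ misses a point of $\Sbb^3$.
\end{proof}

\section{Constructing planar rotation systems}\label{sec:constr}

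Throughout this section $C$ is a locally 3-connected simplicial complex. In particular, every edge
of $C$ lies in at least three faces. Our goal is the following.

\begin{lem}\label{rot_exists}
If $C$ is simply connected and all its face links are planar, then $C$ has a planar rotation
system.
\end{lem}

We start with a single face $f=uvw$. The vertex set of $L(f)$ is partitioned into three sets
$A_u$, $A_v$, $A_w$, where $A_u$ consists of the edges of $C$ that leave $f$ at $u$. The subgraph
induced by $A_u$ is $L(u)$ without its two vertices $uv$ and $uw$. So it is connected. The edges of
$L(f)$ between $A_u$ and $A_v$ are the faces other than $f$ that contain $uv$. We denote the set of
these by $F_{uv}$; it has at least two elements. The same holds with $u,v,w$ permuted.

\begin{lem}\label{key}
If $L(f)$ is planar, then $L(u)$, $L(v)$ and $L(w)$ have drawings that make all three edges of $f$
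green.
\end{lem}

\begin{proof}
Fix a drawing of $L(f)$, and a spanning tree of each of $A_u$, $A_v$, $A_w$. To \emph{shrink} one
of these sets means to contract its tree within the drawing and to delete the resulting loops. The
rotator at the new vertex is read off by walking around the tree. So it does not depend on whether
the other two sets have been shrunk.

Shrink $A_v$ and $A_w$, and delete all edges of $F_{vw}$ but one. The result is a drawing of
$L(u)$, in which $A_v$ has become the vertex $uv$, the set $A_w$ has become the vertex $uw$, and
the remaining edge of $F_{vw}$ plays the role of $f$. We draw $L(v)$ and $L(w)$ by the same rule.
By symmetry it suffices to show that $uv$ is green.

To compare its two rotators, shrink all three sets. Now $F_{uv}$ is a set of parallel edges, which
cut the sphere into discs. One of these discs contains the vertex $A_w$, and with it all edges of
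$F_{uw}$ and $F_{vw}$. So we can enumerate $F_{uv}=\{g_1,\dots,g_k\}$ in such a way that the
rotator at $A_u$ is $g_1,\dots,g_k$ followed by the edges of $F_{uw}$, while the rotator at $A_v$
is $g_k,\dots,g_1$ followed by the edges of $F_{vw}$. Hence the rotator at $uv$ is
$(g_k,\dots,g_1,f)$ in our drawing of $L(u)$, and $(g_1,\dots,g_k,f)$ in our drawing of $L(v)$.
These are reverse to each other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rot_exists}]
By Lemma~\ref{key} all link graphs are planar. Fix an arbitrary drawing of each. Define
$c(e)\in\Fbb_2$ to be $0$ if the edge $e$ is green for these drawings, and $1$ otherwise.

Let $f=uvw$ be a face, and let $x$ be one of its vertices. By Whitney's theorem, the fixed drawing
of $L(x)$ and the drawing that Lemma~\ref{key} provides for $f$ have either the same rotators or
reverse rotators. Put $s_f(x)=0$ in the first case and $s_f(x)=1$ in the second. Then the two fixed
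rotators at $uv$ are reverse if $s_f(u)=s_f(v)$, and equal otherwise. A cyclic order on three or
more elements differs from its reverse, so $c(uv)=s_f(u)+s_f(v)$. Adding this to the corresponding
equations for $vw$ and $wu$ gives
\[
c(uv)+c(vw)+c(wu)=0 .
\]

Thus $c$ is a cocycle. Since $C$ is simply connected, $H^1(C;\Fbb_2)=0$. So there is a map
$s\colon V(C)\to\Fbb_2$ with $c(uv)=s(u)+s(v)$ for all edges $uv$. Reflect the drawing of $L(x)$
whenever $s(x)=1$. An edge with $c(e)=0$ is affected at neither or both of its ends, and stays
green. An edge with $c(e)=1$ had equal rotators and is affected at exactly one end, so it becomes
green.
\end{proof}

\section{Space minors}\label{sec:space}

Here we recall space minors and the list $\Zcal$ from \cite{C1}, and complete the proofs of
Theorems~\ref{main} and~\ref{facelinks}.

\subsection{Basic properties}

The \emph{space minors} of a 2-complex are the 2-complexes reachable from it by the following
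operations. Faces that lose all their edges are discarded, as are edges and vertices that no longer
lie in a face.
\begin{enumerate}
\item \emph{Contracting an edge} $e$ that is not a loop: identify its endvertices, and remove $e$
from the graph and from all faces.
\item \emph{Deleting a face.}
\item \emph{Contracting a face} $f$ that consists of two distinct edges that are not loops: remove
$f$ and identify these two edges.\footnote{Another face that contains both edges is \emph{folded}
by this operation: it now traverses the new edge twice. See Remark~\ref{fold}.} If instead $f$
consists of a single loop: remove $f$, and remove the loop from the graph and from all faces.
\item \emph{Splitting a vertex} $v$: replace it by one vertex for each component of $L(v)$.
\item \emph{Deleting an edge}: replace it by parallel copies, one for each traversal by a face.
\end{enumerate}

\begin{lem}\label{closed}
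Each of these operations preserves the existence of a planar rotation system.
\end{lem}

\begin{proof}
Operation 2 deletes edges from the drawings, operation 4 puts the components of a drawing on
separate spheres, and operation 5 replaces two vertices of the drawings by leaves. In each case all
edges are still green.

For operation 1, remove a small disc around each of the two ends of $e$ from its sphere. As $e$ is
green, the two spheres can be glued along the boundary circles to an oriented sphere, with
half-edges of the same traversal joined up. This draws the new link graph and changes no other
rotator.

For operation 3, contract the edges corresponding to $f$ in the drawings. Below $P$ and $Q$ are
sequences of traversals, and a bar denotes reversal. If $f$ has size two, its two edges have
rotators $(f,P)$ and $(f,Q)$ at one vertex of $f$, and $(f,\bar P)$ and $(f,\bar Q)$ at the other.
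So the new edge has the rotators $(P,Q)$ and $(\bar P,\bar Q)$, which are reverse as cyclic orders.
If $f$ has size one, the two ends of its loop have rotators $(f,P)$ and $(f,\bar P)$, and they are
contracted to a vertex with rotator $(P,\bar P)$. Replacing this vertex by nested arcs, each
joining the two half-edges of one traversal, draws the new link graph. Again no other rotator
changes.
\end{proof}

\subsection{Generalised cones}

Let $G$ be a simple graph and $X\subseteq E(G)$. We define a 2-complex $\Cone(G,X)$ as follows. Its
vertices are the components of the graph $(V(G),X)$ and one more vertex, the \emph{top}. Each
vertex $x$ of $G$ gives a \emph{spoke}, an edge from the top to the component containing $x$. Each
edge $xy\in E(G)\sm X$ gives a \emph{rim edge}, possibly a loop, between the components containing
$x$ and $y$. Each edge $xy$ of $G$ gives a face, which consists of the spokes $x$ and $y$ and, if
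$xy\notin X$, the rim edge $xy$. The link graph at the top is $G$. Directly from the definition:
\begin{equation}\label{rim}
\begin{gathered}
\text{if the rim edge $g$ is not a loop,}\\
\text{contracting it turns $\Cone(G,X)$ into $\Cone(G,X+g)$.}
\end{gathered}
\end{equation}

The list in Theorem~\ref{main} is $\Zcal=\Zcal_1\cup\Zcal_2$. The part $\Zcal_1$ consists of the
\emph{generalised cones} over $K_5$ and $K_{3,3}$. These have $K_5$ or $K_{3,3}$ as the link graph
at the top, and they include all the complexes $\Cone(K_5,X)$ and $\Cone(K_{3,3},X)$.

The members of $\Zcal_2$ are generalised cones with an extra loop $\ell$ at the top. They are
selected by a finite list of `non-planar marked graphs', and only the meaning of this term matters
for us. It says that there are three faces through $\ell$ whose cyclic orders at the two ends of
$\ell$ are not reverse in any drawing of the link graph at the top.\footnote{In the notation of
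\cite{C1}, this is part of the definition of the list $\Ycal$. The members of the list $\Ycal'$
that selects $\Zcal_2$ arise from those of $\Ycal$ by adding, subdividing, doubling and
uncontracting edges. These steps can be undone within any drawing without changing the cyclic
orders of the marked edges. For doubling, which concerns an edge between the two ends of $\ell$,
this is because the graphs in $\Ycal$ stay connected when these two vertices are removed.} So
$\ell$ is never green. Altogether, \emph{no member of $\Zcal$ has a planar rotation system.}

\begin{lem}\label{cones}
Let $D$ be a 2-complex whose faces are cycles of length two or three. Suppose that a link graph
$L(t)$ of $D$ contains a subdivision $S$ of $K\in\{K_5,K_{3,3}\}$. Then $D$ has a space minor
$\Cone(K,X)$. Moreover, the paths of $S$ that correspond to edges in $X$ use only faces of size two.
\end{lem}

\begin{proof}
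Delete all faces that are not edges of $S$, and let $Y$ be the set of remaining faces of size two.
Then delete all edges not incident with $t$, so that each face of size three has its own edge
opposite $t$. The link graph at a vertex $z\neq t$ now consists of the edges between $t$ and $z$,
the faces of $Y$ joining them, and some leaves attached to these. So splitting all vertices
$z\neq t$ produces one vertex for each component of $(V(S),Y)$. We have reached $\Cone(S,Y)$.

Now we suppress the vertices of degree two of $S$, one at a time. Let $y$ be such a vertex, with
incident edges $g$ and $g'$, named so that $g\in Y$ if either of them is in $Y$. If neither is,
then $y$ forms a component of $(V(S),Y)$ on its own. So the rim edge $g$ is not a loop, and
by~\eqref{rim} we can add $g$ to $Y$. In both cases the face $g$ now consists of two spokes. No
other face contains both of them, as $S$ is simple. Contracting this face yields
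$\Cone(S/g,Y-g)$, and $S/g$ is a smaller subdivision of $K$. The edge $g'$ is in the new set $Y-g$
only if both $g$ and $g'$ were in $Y$ before this step, which gives the `moreover' part.
\end{proof}

\subsection{The excluded minor theorem}

\begin{lem}\label{contract_face}
For each face $f$ of a simplicial complex $C$, there is a space minor $D$ of $C$ that has $L(f)$ as
a link graph and whose faces are cycles of length two or three. The faces of size two are those
that share an edge with $f$ in $C$.
\end{lem}

\begin{proof}
Contract an edge of $f$, then the face $f$, which now has size two, and then the resulting edge. In
total this removes $f$ and its edges, and identifies its three vertices to one vertex, whose link
graph is $L(f)$. As $C$ is simplicial, no other face contains two edges of $f$, and no other edge
joins two vertices of $f$. So no face is folded and no loop arises.
\end{proof}

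Theorems~\ref{main} and~\ref{facelinks} are both contained in the following.

\begin{thm}\label{all}
For a simply connected locally 3-connected simplicial complex $C$, these statements are equivalent:
\begin{enumerate}
\item $C$ embeds in 3-space;
\item $C$ has a planar rotation system;
\item no space minor of $C$ is in $\Zcal$;
\item no space minor of $C$ is in $\Zcal_1$;
\item all face links of $C$ are planar.
\end{enumerate}
\end{thm}

\begin{proof}
Statements 1 and 2 are equivalent by Lemmas~\ref{emb_to_rot} and~\ref{rot_to_emb}. By
Lemma~\ref{closed}, 2 implies 3, since no member of $\Zcal$ has a planar rotation system. Trivially
3 implies 4. If a face link is not planar, then Kuratowski's theorem and
Lemmas~\ref{contract_face} and~\ref{cones} give a space minor in $\Zcal_1$; so 4 implies 5.
Finally, 5 implies 2 by Lemma~\ref{rot_exists}.
\end{proof}

\section{A single excluded minor}\label{sec:single}

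In this short section we deduce Theorem~\ref{single}. All Hamilton paths $P$ of $K_{3,3}$ are
equivalent under automorphisms, and $W=\Cone(K_{3,3},E(P))$. We use a theorem of Hall \cite{Hal}:
every non-planar 3-connected graph with at least six vertices contains a subdivision of $K_{3,3}$.

\begin{lem}\label{three_con}
In a locally 3-connected simplicial complex, every face link is 3-connected and has at least six
vertices.
\end{lem}

\begin{proof}
Let $f=uvw$, with notation as in Section~\ref{sec:constr}. The graph $L(f)$ is simple, and each of
$A_u$, $A_v$, $A_w$ has at least two vertices. Let $U$ be a set of two vertices of $L(f)$. By
symmetry there are two cases.

If $U\subseteq A_u$, then $A_v\cup A_w$ is connected in $L(f)-U$. Since $L(u)-U$ is connected,
every vertex of $A_u\sm U$ has a path to $A_v\cup A_w$ in $L(f)-U$.

Otherwise $U$ consists of a vertex $a\in A_u$ and a vertex $b\in A_v$. Since $L(u)$ stays connected
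when its vertices $a$ and $uv$ are removed, every vertex of $A_u-a$ has a path to the connected set
$A_w$ in $L(f)-U$. The same holds for $A_v-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
As $W\in\Zcal_1$, an embeddable complex does not have $W$ as a space minor. If $C$ does not embed,
it has a face $f=uvw$ with $L(f)$ non-planar. By Lemma~\ref{three_con} and Hall's theorem, $L(f)$
contains a subdivision of $K_{3,3}$. So Lemmas~\ref{contract_face} and~\ref{cones} give a space
minor $\Cone(K_{3,3},X)$.

A face that shares an edge with $f$ joins in $L(f)$ two of the vertices $uz$, $vz$, $wz$, for some
vertex $z$ of $C$. By the `moreover' part of Lemma~\ref{cones}, every component of
$(V(K_{3,3}),X)$ therefore has at most three vertices. As $K_{3,3}$ has no triangles, these
components are paths. A path of odd order has both ends on one side of $K_{3,3}$, and there are
equally many such paths for the two sides. Join them in pairs to paths of even order, and then
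concatenate all the paths. This extends $X$ to a Hamilton path $P$. Since $P$ contains no cycle,
\eqref{rim} lets us add the edges of $E(P)\sm X$ to $X$ one by one, and we arrive at $W$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The second main result of \cite{C1} follows as well.

\begin{thm}[Carmesin \cite{C1}]
Let $C$ be a connected locally 3-connected simplicial complex with $H_1(C;\Fbb_p)=0$ for some prime
$p$. Then $C$ embeds in 3-space if and only if it is simply connected and none of its space minors
is in $\Zcal$.
\end{thm}

\begin{proof}
By Theorem~\ref{main} we only have to show that $C$ is simply connected if it embeds. Let $N$ be a
regular neighbourhood of a piecewise linear copy of $C$ in $\Sbb^3$. By Lemma~\ref{spheres},
$\partial N$ consists of spheres. Each of them separates $\Sbb^3$, so $\Sbb^3$ arises from $N$ by
gluing on one piece along each sphere. By van Kampen's theorem, $\pi_1(C)=\pi_1(N)$ is a free
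factor of the trivial group $\pi_1(\Sbb^3)$.
\end{proof}

Theorem~\ref{all} shows that the obstructions in $\Zcal_2$ are redundant in Theorem~\ref{main}.
This does not conflict with the M\"obius obstructions of \cite{C3}, which fail to embed although
none of their space minors has a non-planar link graph: those complexes are not locally
3-connected.

\begin{rem}\label{fold}
When the contraction of a face folds another face, we keep the folded face, as happens
topologically. This is why our faces are closed walks rather than closed trails. A remark in
\cite{C1} cancels the two opposite traversals instead. For a folded face of size two this amounts
to deleting it, which we allow too. For a folded face of size three, however, cancelling can pull
the face through other faces. It then fails to preserve embeddability, so it has to be excluded for
Theorem~\ref{main} to hold.

For example, let $C$ be the 2-skeleton of the join of two 3-cycles $u_1u_2u_3$ and $v_1v_2v_3$.
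This join is a 3-sphere, and $C$ is simply connected, locally 3-connected and embeddable. Contract
the edges $u_1u_2$ and $u_2u_3$, and then the faces $u_1u_2v_1$ and $u_2u_3v_1$. Cancelling would
reduce the face $u_1u_3v_1$ to a single loop, which would allow us to contract it too. The link
graph at the contraction vertex would then be the prism together with a vertex joined to all its
six vertices. This graph is not planar, so Lemma~\ref{cones} would give a member of $\Zcal_1$.

Our constructions of excluded minors never fold a face. So the hard implication of
Theorem~\ref{main}, that a complex which does not embed has a space minor in $\Zcal$, is proved
here under either convention.
\end{rem}

\end{document}
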